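# Memory lifetime and frustrated states in E/I balanced neural networks with extensively many patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Recio and Torres found that a Hopfield network with an added balanced excitatory/inhibitory (E/I) term has "frustrated" Up and Down states that coexist with memory. Their mean-field theory covers one stored pattern, and they left extensive load open. We treat the stochastic network rigorously with $P=\alpha N$ patterns, allowing the gain $g$ of the balanced term to grow with the size $N$. At fixed gain, every stable memory or frustrated state of the one-pattern theory survives at small positive load for exponentially long times. At large gain and any load, the stationary law is carried by the two frustrated states. Our main result is that, uniformly over all loads up to some $\alpha_0>0$, a memory at large gain lasts for a time $\exp[\Theta(N/g^3)]$ and collapses once $g$ passes $N^{1/3}$, up to logarithmic factors. This holds at all but one temperature of the memory phase, although the memory is linearly stable at every gain. With the original scaling of the synapses, the storage capacity is therefore $N^{1/3+o(1)}$.

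## 1 Introduction

A network with Hebbian synapses stores activity patterns as attractors of its dynamics [1]. Replica calculations [2] and rigorous bounds [3] show that it can hold a number of patterns proportional to its size. Interference among these patterns also creates spin-glass states. Cortical synapses have a further property that the Hebb rule ignores: abundant weak excitation is balanced by rarer and stronger inhibition. It is natural to ask how this balance affects recall [4].

Recio and Torres [5] added a random balanced term to the Hebbian weights. For one stored pattern they derived a two-dimensional mean-field map. Besides the memory states, it has stable states of high and low activity that are uncorrelated with the pattern. They asked what happens at load $\alpha\neq0$, and how these frustrated states are related to spin-glass states. We know of no later work that answers either question. The weights are asymmetric, so equilibrium methods do not apply directly.

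The balanced term has rank one and is nearly nilpotent. Low-rank couplings have been studied by mean-field methods in rate networks [6]. Nilpotent ones cause balanced amplification [7,8] and coherent fluctuations [9]. In our normalization, the effects in [8,9] become macroscopic at gain $g\sim\sqrt N$, where fluctuations of size $N^{-1/2}$ produce fields of order one.

We show that memory is destroyed much earlier, at $g\approx N^{1/3}$. Balance cancels the linear feedback of the mean activity $m$ on itself, but the skewness of the weights leaves a cubic feedback $m\mapsto bg^3m^3$. The memory is thus protected by a barrier of width $g^{-3/2}$, which must exceed $N^{-1/2}$. The difficulty at extensive load is that each neuron receives interference of size $\sqrt\alpha$, far larger than this barrier. We overcome it with a contraction estimate for the transition kernel near a memory.

That estimate is a gradient bound in the spirit of Bakry and Émery [10]. The use of small submatrices to control atypical sites has precedents in the equilibrium Hopfield model [11] and in reversible dynamics within a phase [12]. Our argument needs no Gibbs measure. All results below are analytical.

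## 2 Models and Methods

We use the version of the model solved in [5]. The patterns are unbiased, the E/I ratio is 80:20, the two synaptic modes have zero width, and the balanced weight depends only on the postsynaptic neuron. In the variables $S_i=\pm1$, all neurons are updated simultaneously and independently with

$$\Pr[S_i(t+1)=1]=\tfrac12\Big[1+\tanh\Big(\beta\sum_{j\ne i}\omega_{ij}S_j(t)\Big)\Big],\qquad \omega_{ij}=\frac cN\sum_{\mu=1}^P\epsilon_i^\mu\epsilon_j^\mu+\frac gN\,w_i. \tag{1}$$

The $\epsilon_i^\mu$ are independent fair signs. Independently, $w_i=1$ with probability $4/5$ and $w_i=-4$ otherwise, so that

$$\mathbb Ew=0,\qquad \mathbb Ew^3=-12,\qquad \mathbb E\,\mathrm{sign}\,w=3/5.$$

In the notation of [5] the gain is $g=(1-c)\kappa P$. We treat $P$ and $g$ as independent parameters, which covers both fixed and rescaled $\kappa$. We fix $0<c<1$ and $T=1/\beta>0$, write $\alpha=P/N$, and assume $P,g\le AN$ for some constant $A$.

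The order parameters are

$$m^\mu=\frac1N\sum_i\epsilon_i^\mu S_i,\qquad m=\frac1N\sum_iS_i,\qquad x=gm,\qquad u=m^1,\qquad r=\Big(\sum_{\mu\ge2}(m^\mu)^2\Big)^{1/2}.$$

Put $\epsilon_i=\epsilon_i^1$, $\sigma_i=\epsilon_iS_i$ and $\Xi_{i\mu}=\epsilon_i\epsilon_i^\mu$. The overlap vector is $\mathbf m=\Xi^{\mathsf T}\sigma/N$, the activity is $m=N^{-1}\sum_i\epsilon_i\sigma_i$, and the field acting on $\sigma_i$ is

$$h_i=c(\Xi\mathbf m)_i-c\alpha\sigma_i+w_i(\epsilon_ix-g\sigma_i/N). \tag{2}$$

We call $(\epsilon_i,w_i)$ the *label* of neuron $i$. The labels are independent of $\Xi$.

"With high probability" (w.h.p.) refers to the disorder and any random initial state, as $N\to\infty$. The letters $C$ and $k$ denote large and small positive constants independent of $N$. The norms $|\cdot|$ and $\|\cdot\|$ are Euclidean and operator norms. We use three standard tools.

**(T1) Random matrices.** W.h.p. $\|\Xi\|\le C\sqrt N$. Let $\Xi_I$ be the submatrix with rows in $I$. For every $\varepsilon>0$ there are $\gamma,\alpha_0>0$ such that, for $\alpha\le\alpha_0$, w.h.p.

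$$\|\Xi_I\|^2\le\varepsilon N\quad\text{for all } |I|\le\gamma N, \tag{3}$$

$$\|\Xi_I^{\mathsf T}\Xi_I-|I|\,\mathrm{Id}\|\le\varepsilon N\quad\text{if $I$ is a label class or the whole network.} \tag{4}$$

Indeed, multiplying the rows by fresh signs makes all entries independent and leaves these Gram matrices unchanged. An $n\times P$ matrix of independent signs has singular values within $C(\sqrt P+t)$ of $\sqrt n$, except with probability $2e^{-t^2}$ [13, Theorem 4.6.1]. This gives (4), and a union bound over $I$ gives (3).

**(T2) Concentration** [14, Theorem 6.7]. Let $Z$ be a function of independent variables. Suppose that, at every point, the squares of the largest changes obtainable by altering one variable sum to at most $V$. Then $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{C\lambda^2V}$ for all real $\lambda$.

**(T3) Fluctuations.** Let $Z$ be the average of $N$ independent signs, at least half of which have mean at most $p<1$ in modulus. For $y\le y_0(p)$,

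$$\Pr(|Z|\ge y)\ge ke^{-CNy^2},\qquad \Pr(|Z|<y)\le C(\sqrt N\,y+N^{-1/2}).$$

Each such sign is a fair coin with probability $1-p$, so there are at least $kN$ fair coins except with exponentially small probability. Conditioning on everything else reduces both bounds to the usual binomial estimates.

## 3 Results

### 3.1 Mean-field analysis at extensive load

The map of [5] is $(u,m)\mapsto(G(u,gm),F(u,gm))$, where

$$G(u,x)=\mathbb E\tanh\beta(cu+\epsilon wx),\qquad F(u,x)=\mathbb E\,\epsilon\tanh\beta(cu+\epsilon wx).$$

Write $\chi=\partial_uG\ge0$. Primes on order parameters denote values after one update.

**Lemma 1.** *For every $\varepsilon>0$ there is $r_0>0$ with the following property. For every $s>0$ there are $\alpha_0,k>0$ such that, if $\alpha\le\alpha_0$ and $g=o(N)$, then w.h.p., from every state with $r\le r_0$,*

$$|u'-G(u,x)|+|m'-F(u,x)|\le Cr+s,\qquad r'\le(\chi(u,x)+\varepsilon)r+s$$

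*with probability at least $1-e^{-kN}$. Here $C$ depends only on $\beta$.*

*Proof.* Let $\Xi_\perp$ be $\Xi$ without its first column, and put $z=\Xi_\perp(m^2,\dots,m^P)^{\mathsf T}$. Then $|z|\le2r\sqrt N$. By (2),

$$\tanh\beta h_i=t_i+\chi_iz_i+e_i+O(\alpha+g/N),$$

where $t_i=\tanh\beta(cu+\epsilon_iw_ix)$, $\chi_i=\beta c(1-t_i^2)$ and $|e_i|\le C\min(|z_i|,z_i^2)$. The first claim follows by averaging, using the convergence of the label frequencies and Hoeffding's inequality.

For the second claim, apply $N^{-1}\Xi_\perp^{\mathsf T}$. Both $t_i$ and $\chi_i$ are constant on label classes. By (4), all terms except $e$ therefore contribute at most $\chi r+s/2$ when $\alpha_0$ is small.

In $e$, the sites with $|z_i|\le\sqrt r$ contribute at most $Cr^{3/2}$. There are at most $4rN$ other sites, so (3) applies to them. The total contribution of $e$ is at most $\varepsilon r$ if $r_0$ is small.

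Finally, apply Hoeffding's inequality on a $\frac12$-net of the unit sphere. The thermal fluctuation exceeds $s/2$ with probability at most $5^Pe^{-kNs^2}$, which is exponentially small for small $\alpha_0$. ∎

**Theorem 1 (fixed gain).** *Fix $g$ and a linearly stable fixed point $(u_*,m_*)$ of the mean-field map with $u_*m_*=0$. For every $\varepsilon>0$ there are $\alpha_0,k>0$ such that the following holds w.h.p. for $\alpha\le\alpha_0$. Some nonempty set of states, all satisfying $|u-u_*|+|m-m_*|+r\le\varepsilon$, is left with probability at most $e^{-kN}$ per step.*

*Proof.* The function $G$ is odd in $u$ and even in $x$, and $F$ has the opposite parities. The Jacobian at the fixed point is therefore diagonal, with entries $\chi$ and $g\,\partial_xF$. So near the fixed point the map contracts $|u-u_*|+|m-m_*|$, and $\chi$ stays below a constant smaller than one.

Take the set $\{|u-u_*|+|m-m_*|\le d,\ r\le\theta d\}$, choosing $\theta$ and $d$ small, and then $s$ small. Lemma 1 bounds the exit probability. To see that the set is nonempty, draw the $\sigma_i$ independently with means $\tanh\beta(cu_*+\epsilon_iw_igm_*)$ and repeat the proof of Lemma 1 with $z=0$. ∎

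For $T<c$, let $M>0$ solve $M=\tanh\beta cM$, and put $v=1-M^2$. Concavity gives $\beta cv<1$, and balance gives $\partial_xF(M,0)=0$. The memory $(M,0)$ is thus linearly stable for every $g$.

For $g>0$ and small $T$, the map $m\mapsto F(0,gm)$ contracts $[0.5,0.7]$ into itself, and $\chi<1$ there. Hence stable frustrated states exist too. By Theorem 1, the coexistence found in [5] persists at positive load.

### 3.2 Frustrated states at large gain

Fix $0<\varepsilon<1/40$. Let $U_\pm$ be the set of states $S$ that differ from $\pm(\mathrm{sign}\,w_i)_i$ at no more than $\varepsilon N$ sites, and put $U=U_+\cup U_-$. W.h.p., on $U_\pm$ both $|m\mp3/5|$ and all the $|m^\mu|$ are at most $2\varepsilon+o(1)$. These are the Up and Down states.

**Theorem 2 (any load).** *There are constants $x_+$ and $g_0$ such that, for $g\ge g_0$, w.h.p.:*

*(a) From any state with $|x|\ge x_+$, the next state lies in $U_{\mathrm{sign}\,x}$ with probability at least $1-e^{-kN|x|}$. In particular, $U_\pm$ is left with probability at most $e^{-kNg/2}$ per step.*

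*(b) From every state, the network is in $U$ two steps later with probability at least $\max\{ke^{-CN/g^2},\,1-C\sqrt N/g\}$.*

*(c) The stationary law gives each of $U_\pm$ mass at least $\frac12-e^{-kNg}$.*

*Proof.* (a) Take $x_+\ge2A$. The balanced field $w_i(x-gS_i/N)$ then has the sign of $w_ix$ and modulus at least $|x|/2$. By (T1), the vector of Hebbian fields has norm at most $C\sqrt N$. For large $x_+$, its entries therefore exceed $|x|/4$ in modulus at no more than $\varepsilon N/2$ sites.

Every other neuron takes the wrong sign with probability at most $e^{-\beta|x|/2}$. The probability that $\varepsilon N/2$ of them do so is at most $2^Ne^{-\beta\varepsilon N|x|/4}$. The last assertion follows because $\pm m\ge1/2$ on $U_\pm$.

(b) By (a) we may assume $|x|<x_+$. The vector of total fields then has norm at most $C\sqrt N$, so at least half of the fields are bounded. Apply (T3) with $y=x_+/g$, and then (a).

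(c) All transition probabilities are positive, so the stationary law $\pi$ is unique and invariant under $S\mapsto-S$. Equating the two-step flows into and out of $U$ gives $\pi(U^c)\,ke^{-CN/g^2}\le2e^{-kNg/2}$. Take $g_0$ large. ∎

If $\kappa$ is fixed and $\alpha>0$, then $g$ is of order $N$. Every initial state then reaches Up or Down in two steps, with probability $1-O(N^{-1/2})$. So in the original scaling, neither retrieval states nor separate spin-glass attractors exist at extensive load.

### 3.3 Memory lifetime and phase diagram

From now on $T<c$. With $\Omega=\cosh2\beta cM=(1+M^2)/v$, averaging over $\epsilon$ gives

$$G(M,x)=\mathbb E\frac{\sinh2\beta cM}{\Omega+\cosh2\beta wx},\qquad F(M,x)=\mathbb E\frac{\sinh2\beta wx}{\Omega+\cosh2\beta wx}. \tag{5}$$

Thus $G(M,x)$ is strictly decreasing in $|x|$, and

$$F(M,x)=bx^3+O(x^5),\qquad b=-2\beta^3\tanh'''(\beta cM)=4\beta^3v(1-3M^2).$$

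The coefficient $b$ vanishes only at $T^*=c/[\sqrt3\,\mathrm{artanh}(1/\sqrt3)]\approx0.877c$.

We prepare the network in the retrieval state: the $\sigma_i(0)$ are independent signs of mean $M$, independent of the disorder. The lifetime of the memory is

$$\tau=\min\{t:\ |m^1(t)-M|>d\}.$$

**Theorem 3 (main result).** *Let $0<T<c$. For every sufficiently small $d>0$ there is $\alpha_0>0$, independent of $g$, such that the following statements hold with probability tending to one whenever $1\le P\le\alpha_0N$.*

*(a) If $g^3\ll N/\log^2N$, then $\tau\ge\exp[kN/(1+g)^3]$.*

*Suppose in addition that $T\ne T^*$ and $g\to\infty$.*

*(b) If $g^3\ll N/\log^2N$, then $\tau\le\exp(CN/g^3)$.*

*(c) If $g^3\gg N\log N$, then $\tau\le\log_3\log N+C$.*

*(d) Put $a_n=3^n/(3^{n+1}-1)$ for $n\ge0$, and $a_{-1}=\infty$. If $g=N^{a+o(1)}$ with $a_n<a<a_{n-1}$, then $\tau=n+1$ and $S(\tau)\in U$.*

*(e) If $T>T^*$, then $S(\tau+1)\in U$ in both cases (b) and (c).*

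For $T\ne T^*$, the phase diagram is therefore the same at every load $\alpha\le\alpha_0$:

| Gain $g=N^a$ | Lifetime of a memory |
|---|---|
| $0<a<1/3$ | $\exp[\Theta(N^{1-3a})]$ |
| $a_n<a<a_{n-1}$, where $a_n\downarrow1/3$ | $n+1$ steps |
| $9/26<a<3/8$ | 3 steps |
| $3/8<a<1/2$ | 2 steps |
| $1/2<a\le1$ | 1 step |

For fixed $\kappa$ we have $g\propto P$. The capacity of the original model therefore lies between the orders $(N/\log^2N)^{1/3}$ and $(N\log N)^{1/3}$.

### 3.4 Stability analysis beyond mean field

Lemma 1 determines $m'$ only up to a constant error, which cannot resolve a barrier of width $g^{-3/2}$. We now obtain a much finer law. We first treat $x$ as an external drive and then restore the feedback.

Put $\rho=(1+\beta cv)/2<1$. Choose $\varepsilon>0$ so that $\bar v=(v+\varepsilon)(1+\varepsilon)+\varepsilon$ satisfies $\beta c\bar v<\rho$, and take $\gamma$ from (T1). Let $\mathcal D$ be the set of diagonal matrices with entries in $[0,1]$, at most $\gamma N$ of which exceed $v+\varepsilon$. By (3) and (4), w.h.p.

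$$\|\Xi\|\le2\sqrt N,\qquad \|D^{1/2}\Xi\|^2\le\bar vN\quad\text{for all }D\in\mathcal D. \tag{6}$$

We fix such a $\Xi$. Next we choose a small $\delta>0$, and finally $\alpha_0$ small in terms of $\delta$. Constants in this subsection do not depend on $\delta$.

Let $\mathbf m_*=(M,0,\dots,0)$. Take a smooth, concave, nondecreasing function $\zeta$ with $\zeta(s)=s$ on $[0,1]$ that is constant on $[2,\infty)$. Define

$$\Pi(\mathbf m_*+z)=\mathbf m_*+\delta\,\zeta(|z|/\delta)\,z/|z|.$$

This map is the identity for $|z|\le\delta$ and takes values within $2\delta$ of $\mathbf m_*$. In every dimension it satisfies $\|\Pi'\|\le1$ and $\|\Pi''\|\le C/\delta$.

Consider the parallel dynamics with fields

$$h_i(\sigma)=c\,(\Xi\,\Pi(\mathbf m))_i+\lambda_i(\sigma_i),\qquad |\lambda_i|\le\delta. \tag{7}$$

Let $Kf(\sigma)$ be the mean of $f$ one step after $\sigma$. For a complex-valued $f$, put

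$$\nabla_if=\tfrac12\big(f|_{\sigma_i=1}-f|_{\sigma_i=-1}\big),\qquad [f]=\max_{\sigma}\max_{D\in\mathcal D}|D^{1/2}\nabla f(\sigma)|.$$

Since $v\,\mathrm{Id}\in\mathcal D$, we have $\sqrt v\,\max|\nabla f|\le[f]\le\max|\nabla f|$.

**Lemma 2 (contraction).** *For all fields of the form (7) and all $f$, $[Kf]\le\rho[f]$.*

*Proof.* Fix $\sigma$ and $\tilde D\in\mathcal D$. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and put $\Delta_{ji}=h_j(\sigma^i)-h_j(\sigma)$. A flip moves $\mathbf m$ by a vector of length $2\sqrt P/N$. Taylor's formula gives

$$\Delta=-\frac{2c}N\,\Xi\,\Pi'(\mathbf m)\,\Xi^{\mathsf T}\mathrm{diag}(\sigma)+E,\qquad \|E\|\le C\alpha/\delta+2\delta. \tag{8}$$

Here the Taylor remainder is bounded in Frobenius norm, and the $\lambda_i$ contribute a diagonal matrix. The rows and columns of the main term have length at most $4\sqrt\alpha$. So for small $\alpha_0$, every row and column of $\Delta$ has length at most $3\delta$.

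Put $t_j(\sigma)=\tanh\beta h_j(\sigma)$ and $D_j=1-t_j(\sigma)^2$. Since $|h-cM\mathbf 1|\le5\delta\sqrt N$, we have $D\in\mathcal D$ for small $\delta$. Define

$$B_{ji}=\frac{t_j(\sigma^i)-t_j(\sigma)}{\sqrt{D_j}}=\beta\sqrt{D_j}\,\Delta_{ji}+O(\Delta_{ji}^2).$$

The error matrix has absolute row and column sums $O(\delta^2)$, hence norm $O(\delta^2)$. By (6) and (8),

$$\|B\tilde D^{1/2}\|\le2\beta c\bar v+C\delta.$$

Also, $Q=B^{\mathsf T}B$ satisfies $q:=\max_iQ_{ii}\le C\delta^2$.

The law of the next state $\sigma'$ from $\sigma^i$ has density

$$R_i=\prod_j\Big(1+B_{ji}\,\frac{\sigma_j'-t_j(\sigma)}{\sqrt{D_j}}\Big)$$

with respect to its law from $\sigma$. Under the latter law, $2|\nabla_iKf(\sigma)|=|\mathrm{Cov}(f,R_i)|$ and

$$\Gamma_{il}:=\mathrm{Cov}(R_i,R_l)=\prod_j(1+B_{ji}B_{jl})-1.$$

Let $Q^{\circ n}$ denote the entrywise power. Expanding the product gives $\Gamma\preceq\sum_{n\ge1}Q^{\circ n}/n!$, because the extra terms, those with a repeated index $j$, are positive semidefinite. Schur's inequality $\|X\circ Y\|\le\|X\|\max_iY_{ii}$ for positive semidefinite matrices then yields

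$$\|\tilde D^{1/2}\Gamma\tilde D^{1/2}\|\le e^q\,\|B\tilde D^{1/2}\|^2.$$

By Cauchy–Schwarz,

$$4\,|\tilde D^{1/2}\nabla Kf(\sigma)|^2\le\|\tilde D^{1/2}\Gamma\tilde D^{1/2}\|\;\mathrm{Var}f.$$

The Efron–Stein inequality gives $\mathrm{Var}f\le\mathbb E\sum_jD_j|\nabla_jf|^2\le[f]^2$. Hence $[Kf]\le e^{q/2}(\beta c\bar v+C\delta)[f]\le\rho[f]$ for small $\delta$. ∎

Assume for the rest of this subsection that $g\le\sqrt N\log N$. A *drive* is a sequence $x_0,\dots,x_{n-1}$ with $n=O(\log N)$ and $\sum_t|x_t|\le\delta/8$. The *driven chain* uses at time $t$ the kernel $K_t$ given by (7) with

$$\lambda_i=-c\alpha\sigma_i+w_i(\epsilon_ix_t-g\sigma_i/N).$$

**Lemma 3 (response to a drive).** *Fix a drive and an initial state, and put $X=\max_t|x_t|$. Let $\Phi$ be the thermal mean of $m(n)$ in the driven chain, and let $\bar\Phi$ be its average over the labels. Then:*

*(a) Changing the initial state changes $\Phi$ by at most $C\rho^n$.*

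*(b) For all labels, $\Pr(|m(n)-\Phi|>s)\le2e^{-kNs^2}$.*

*(c) Over the labels, the event $|\Phi-\bar\Phi|>s$ has probability at most $2e^{-kNs^2}$.*

*(d) $|\bar\Phi-bx_{n-1}^3|\le C\delta X^3+Cg/N$.*

*Proof.* Let $f_n=N^{-1}\sum_i\epsilon_i\sigma_i$ and $f_t=K_tf_{t+1}$, so that $\Phi=f_0(\sigma(0))$. By Lemma 2,

$$\max|\nabla f_t|\le C\rho^{n-t}/\sqrt N. \tag{9}$$

(a) The gradient of the multilinear extension of $f_0$ is an average of discrete gradients, so it also obeys (9). The cube has diameter $2\sqrt N$.

(b) The sequence $f_t(\sigma(t))$ is a martingale. By (9) and (T2), its increments are conditionally sub-Gaussian, with variance parameters summing to at most $C/N$.

(c) Suppose $\hat K$ differs from $K$ only in $\lambda_i$. Then

$$\hat Kf-Kf=\psi\cdot K\nabla_if,\qquad \psi=\tanh\beta\hat h_i-\tanh\beta h_i. \tag{10}$$

Changing label $i$, or deleting the label-dependent part of $\lambda_i$, alters the probability of any path by a factor of at most

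$$\exp\Big[16\beta\sum_t(|x_t|+g/N)\Big]\le2. \tag{11}$$

Telescoping with (10) and (11) shows that a change of label $i$ moves $\Phi$ by at most

$$2/N+4\sum_{t=1}^n\mathbb E|\nabla_if_t(\sigma(t))|,$$

where the expectation is in the unchanged chain. By (9) and Minkowski's inequality, the squares of these bounds sum over $i$ to at most $C/N$. Apply (T2).

(d) Fix $i$ and all the other labels. By (10) and Lemma 2, deleting the term $-gw_i\sigma_i/N$ from $\lambda_i$ changes the mean of $\sigma_i(n)$ by $O(g/N)$. If $X=0$, that mean is then independent of $\epsilon_i$ and the claim follows. Otherwise it equals $\phi_i(\epsilon_iw_iX)$, where $\phi_i(z)$ is computed with

$$\lambda_i=-c\alpha\sigma_i+zx_t/X.$$

Call the corresponding kernels $K_t^z$, and let $h_i$ now denote the field at $z=0$. For complex $|z|\le T/2$, extend the kernels by (10):

$$K_t^zf=K_t^0f+\psi_t^z\,K_t^0\nabla_if,\qquad \psi_t^z=\tanh\beta(h_i+zx_t/X)-\tanh\beta h_i.$$

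The rows of $\Delta$ have length at most $3\delta$, so $\max|\psi_t^z|+[\psi_t^z]\le C|z|$. Moreover $[\nabla_if]\le[f]$ and $\max|\nabla_if|\le[f]/\sqrt v$. The product rule and Lemma 2 give

$$[K_t^zf]\le(\rho+C|z|)[f].$$

Hence there is a radius $z_0>0$, independent of $\delta$, such that every $K_t^z$ with $|z|\le z_0$ contracts $[\,\cdot\,]$ by the factor $(1+\rho)/2$.

Let $\varphi^z=K_{n-1}^z\sigma_i=\tanh\beta(h_i+zx_{n-1}/X)$. The same row bound gives $[\varphi^z]\le C\delta$. Telescoping and evaluating at $\sigma(0)$,

$$\phi_i(z)=K_0^0\cdots K_{n-2}^0\varphi^z+\sum_{t=0}^{n-2}K_0^0\cdots K_{t-1}^0\,(K_t^z-K_t^0)\,K_{t+1}^z\cdots K_{n-2}^z\varphi^z.$$

On $|z|\le z_0$, the sum is analytic and is dominated by a geometric series with total at most $C\delta$. In particular $\phi_i$ is bounded there. Cauchy's estimate gives

$$\phi_i'''(0)=(\beta x_{n-1}/X)^3\;\mathbb E^{(i)}\tanh'''\big(\beta h_i(\sigma(n-1))\big)+O(\delta), \tag{12}$$

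where $\mathbb E^{(i)}$ refers to the chain with $z=0$.

Now average over label $i$. Even powers of $z$ cancel because $\epsilon_i$ is symmetric, and the linear term cancels because $\mathbb Ew=0$. Since $\mathbb Ew^3=-12$,

$$\mathbb E\big[\epsilon_i\phi_i(\epsilon_iw_iX)\big]=-2X^3\phi_i'''(0)+O(X^5). \tag{13}$$

In every state, $N^{-1}\sum_i|(\Xi\,\Pi(\mathbf m))_i-M|\le4\delta$. By (11), each $\mathbb E^{(i)}$ of a nonnegative function is at most twice its expectation in the original driven chain. So after averaging over $i$ and the labels, we may replace $h_i$ by $cM$ in (12) at a cost $O(\delta)$. Substituting in (13) proves (d). ∎

We return to the true network. Given $s\le1/2$, choose the window length $L=\lceil C_1\log(1/s)\rceil$, with $C_1$ so large that the bound in Lemma 3(a) is at most $s/4$ for $n=L$. Put

$$W_t=\{\max(0,t-L+1),\dots,t\},\qquad X_t=\max_{t'\in W_t}|x(t')|.$$

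Call the time $t$ *regular* if $|\mathbf m-\mathbf m_*|\le\delta$ throughout $W_t$ and $\sum_{t'\in W_t}|x(t')|\le\delta/8$.

**Lemma 4 (cubic law).** *There is $C_2$ such that, if $C_2\log N/\sqrt N\le s\le1/2$, then w.h.p., for every $t\ge0$,*

$$\Pr\big(t\text{ is regular and }|m(t+1)-b\,x(t)^3|>C\delta X_t^3+s\big)\le e^{-kNs^2}.$$

*Proof.* The variable $x$ takes values in a deterministic set of at most $N+1$ points. There are thus at most $L(N+1)^L=e^{O(\log^2N)}$ drives of length at most $L$ with values in this set.

The state $\sigma(0)$ is independent of the labels. For large $C_2$, Lemma 3(c) shows that w.h.p. $|\Phi-\bar\Phi|\le s/4$ for all these drives started from $\sigma(0)$. For drives of length $L$, Lemma 3(a) extends this to every initial state, with $s/2$ in place of $s/4$. Shorter windows start at time $0$ and need no extension. Also $Cg/N\le s/4$ for large $C_2$.

Condition on the state at the start of $W_t$. A path that makes $t$ regular has the same probability in the true network as in the chain driven by that path's own values of $x$. Sum the bound of Lemma 3(b), at deviation $s/4$, over all the drives, and use Lemma 3(d). ∎

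### 3.5 Proof of Theorem 3

The variable $Nm(0)$ is a sum of $N$ fair signs. If $g>\sqrt N\log N$, then $|x(0)|\to\infty$ in probability. Theorem 2(a), with small $\varepsilon$, gives $\tau=1$ and $S(1),S(2)\in U$. We may therefore assume $g\le\sqrt N\log N$.

Fix $\delta$ as in Section 3.4, and so small that $\chi<\rho$ whenever $|u-M|,|x|\le\delta$. If $b\ne0$, we also require $C\delta\le|b|/4$ in Lemma 4. Let

$$\mathcal R=\{|u-M|\le d,\ r\le\theta d\}.$$

Choose $\theta$ small, then $d\ll\delta^2$, and then a constant $x_->0$ and $\alpha_0$ small. By Lemma 1, from any state in $\mathcal R$ the following hold except with probability $e^{-kN}$.

1. If $|x|\le x_-$, the next state is in $\mathcal R$.
2. If $|x|\le\delta$, then $r'\le\theta d$.
3. If $|x|\ge\delta/20$, then $u'<M-d$.

The third statement uses $G(M,x)\le G(M,\delta/20)<M$, from (5).

Call a step *exceptional* if it violates the bounds of Lemma 1 or Lemma 4 where they apply. As in the proof of Theorem 1, the initial state lies in $\mathcal R$ w.h.p. In the absence of exceptional steps, the state is in $\mathcal R$ for all $t<\tau$, and $|x(t)|<\delta/20$ for all $t<\tau-1$.

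**Part (a).** Put $y=\eta(1+g)^{-3/2}$ and $s=y/2$. The hypothesis on $g$ makes Lemma 4 applicable. For a small constant $\eta$ we have, uniformly in $g$,

$$gy\le x_-,\qquad Lgy\le\delta/8,\qquad (|b|+C\delta)(gy)^3\le y/2.$$

W.h.p. $|m(0)|\le y$. Suppose the state has stayed in $\mathcal R$ with $|m|\le y$ up to time $t$. Then $t$ is regular, and both properties hold at time $t+1$ unless the step is exceptional. Each step is exceptional with probability at most $2e^{-kNy^2}$. A union bound over time proves (a).

**The runaway.** Now let $b\ne0$ and $g\to\infty$. For a large constant $\Lambda$, define $s$ and $y$ by

$$s=\max\{\Lambda g^{-3/2},\ C_2\log N/\sqrt N\},\qquad |b|(gy)^3=4s.$$

Then $y/s\le C\Lambda^{-2/3}$ and $Lgy\to0$. Let $t_1$ be the first time with $|m|\ge y$. In the absence of exceptional steps, statement 1 gives $t_1<\tau$. We claim that every $t\in[t_1,\tau)$ with $|x(t)|<\delta/20$ satisfies

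$$\tfrac12|b|\,|x(t)|^3\le|m(t+1)|\le\tfrac32|b|\,|x(t)|^3,\qquad |m(t+1)|\ge9|m(t)|. \tag{14}$$

Suppose this holds at all earlier times from $t_1$ on. Then $X_t=|x(t)|$, and the sum of $|x|$ over $W_t$ is at most $Lgy+2|x(t)|\le\delta/8$. So $t$ is regular. Each of the two error terms in Lemma 4 is at most $|b||x(t)|^3/4$, which gives the first part of (14). The second part follows from $\frac12|b|g^3y^2=2s/y\ge9$.

Put $Y_t=(|b|g^3/2)^{1/2}|m(t)|$. Then $Y_{t_1}\ge3$, and (14) gives $Y_{t+1}\ge Y_t^3$. Since always $Y_t\le Cg^{3/2}$,

$$\tau\le t_1+\log_3\log g+C. \tag{15}$$

**Part (b).** Here $s=\Lambda g^{-3/2}$, so $Ny^2$ is a constant multiple of $N/g^3\gg\log^2N$. While $|m|<y$, the field vector has norm at most $C\sqrt N$. By (T3), each step reaches $|m|\ge y$ with probability at least $ke^{-CNy^2}$. Hence $t_1\le e^{2CNy^2}$ with probability tending to one.

The probability of an exceptional step before time $2e^{2CNy^2}$ is at most $2e^{2CNy^2}(e^{-kNs^2}+e^{-kN})$. This tends to zero for large $\Lambda$. Now (15) proves (b).

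**Part (c).** Here $s=C_2\log N/\sqrt N$, so $Ny^2=O\big((N\log N/g^3)^{2/3}\big)\to0$. Hence $t_1=0$ w.h.p. With probability tending to one there is no exceptional step up to time $\log N$, and (15) proves (c).

**Part (d).** Again $t_1=0$, and $|x(0)|=N^{a-1/2+o(1)}$. As long as $x(t)\to0$, statement 1 keeps the state in $\mathcal R$, and (14) gives $|x(t+1)|\asymp g|x(t)|^3$. Therefore

$$|x(t)|=N^{e_t+o(1)},\qquad e_t=\tfrac12\big[3^t(3a-1)-a\big],$$

up to the first time at which $e_t\ge0$. The exponent $e_t$ has the sign of $a-a_t$. So the state is in $\mathcal R$ up to time $n$, and $|x(n)|\to\infty$. Statement 3 gives $\tau=n+1$, and Theorem 2(a) gives $S(n+1)\in U$.

**Part (e).** For $T>T^*$ we have $1<\Omega<2$. The function $f(z)=\sinh z/(\Omega+\cosh z)$ then satisfies

$$f''(z)=\frac{\sinh z\,(\Omega^2-2-\Omega\cosh z)}{(\Omega+\cosh z)^3}<0\qquad(z>0).$$

By (5) and concavity, $F(M,x)=\frac15[4f(2\beta x)-f(8\beta x)]$ is positive for $x>0$. It tends to $3/5$ as $x\to\infty$.

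By statement 1, $|x(\tau-1)|>x_-$. If $|x(\tau-1)|<\delta/20$, then (14) bounds $|m(\tau)|$ below by a positive constant. Otherwise Lemma 1 does so, provided $d$ is small compared with $\inf_{x\ge\delta/20}F(M,x)$. In both cases $|x(\tau)|\to\infty$, and Theorem 2(a) gives $S(\tau+1)\in U$. ∎

## 4 Conclusion

The behavior of the E/I balanced network at extensive load is governed by the gain $g=(1-c)\kappa P$. At fixed gain and small positive load, the memory and frustrated states of [5] remain stable for exponentially long times. At large gain, the frustrated states carry the stationary law at any load. They are determined by the signs of the balanced weights and not by interference among patterns, which distinguishes them from the spin-glass states of the Hopfield model.

As the gain grows, memories remain linearly stable but their lifetime falls as $\exp[\Theta(N/g^3)]$. The threshold $g\approx N^{1/3}$ arises because the balanced weights have zero mean and nonzero third moment. It is the same for one pattern as for $\alpha_0N$ patterns.

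Several points remain open. The load $\alpha_0$ is small and we have not optimized it. The threshold is located only up to logarithmic factors. At $T=T^*$ the cubic coefficient vanishes and we have no matching upper bound on the lifetime. For $T<T^*$, we have shown that a lost memory passes directly to a frustrated state only in the regimes of Theorem 3(d).
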